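\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Apost}{\ensuremath{\mathcal{A}_{\mathrm{post}}}}
\newcommand{\Explore}{\textnormal{\textsc{Explore}}}
\newcommand{\Recruit}{\textnormal{\textsc{Recruit}}}
\newcommand{\Wake}{\textnormal{\textsc{Wake}}}

\title{Distributed Freeze Tag: a Short Proof of the Optimal Makespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributed Freeze Tag Problem, one awake robot has to find and wake up
a swarm sleeping at unknown positions of the plane. Robots have unit speed, see
within distance~$1$, and talk only when they meet. Gavoille, Hanusse, Le~Bouder
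and Marc\'e proved that makespan $O(\rho+\ell^2\log(1+\rho/\ell))$ is
achievable, where $\rho$ bounds the radius of the swarm and $\ell$ its
connectivity threshold. We give a short, self-contained proof of their theorem.
The algorithm runs one truncated depth-first search per square of a quadtree.
It needs no sampling of the swarm, no separate exploration of separators, and
no centralized Freeze Tag algorithm. A short proof of the matching lower bound
is included.
\end{abstract}

\section{Introduction}

A robot that sleeps spends almost no energy, but another robot has to come and
switch it on. The Freeze Tag Problem (FTP) asks how fast one awake robot can
wake up $n$ others, each of which may help as soon as it is awake. In the
distributed version (dFTP), the sleeping robots must also be found. Searching
and waking then depend on each other: a fast search takes many robots, and
these have to be searched for first.

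\subsection{State of the art}

\paragraph{Freeze Tag.}
The problem is due to Arkin \textit{et al.}~\cite{ABFMS06}. When the positions
are known, a planar swarm of radius $\rho$ can be woken up in time $O(\rho)$;
see \cite{BCGH24,AAB25} for the constant, and \cite{BGHLMM26} for a recent
account. The dFTP was introduced by Gavoille, Hanusse, Le~Bouder and
Marc\'e~\cite{GHLM25}, who determined its optimal makespan and also studied
robots with bounded energy. Theirs is the only earlier proof that we know of,
and it is our starting point.

\paragraph{Collaborative Exploration.}
Sharing a region among $k$ robots by cutting it into $k$ strips is standard.
So is the recursive division into squares, used for instance by Ortolf and
Schindelhauer~\cite{OS12} to explore grids with obstacles. There the number of
robots is fixed, whereas in the dFTP it grows during the search.

\subsection{The Model}

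We work in the model of~\cite{GHLM25}, with no bound on the energy.

\paragraph{Computational Model.}
The \emph{source} is awake at the origin, and $n$ robots sleep at the points of
an $n$-point set $\P\subset\mathbb{R}^2\setminus\{(0,0)\}$. We call the initial
position of a robot, source included, its \emph{home}; it also serves as an
identifier. Awake robots have unbounded memory, and share a clock and a
coordinate system. An awake robot may move at speed~$1$, wait, or take a
snapshot, which shows the position and status of all robots within
distance~$1$. It may wake up, or exchange information with, a robot standing at
the same point. Only moving and waiting take time. The \emph{makespan} is the
time at which the last robot stops.

\paragraph{Spread of $\P$.}
The \emph{$\ell$-disk graph} joins two homes when their Euclidean distance is
at most $\ell$. A triple $(\ell,\rho,n)$ of positive integers is
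\emph{admissible} when $\ell\le\rho\le n\ell$. An \emph{instance} for it is an
$n$-point set $\P$ such that all homes are within distance $\rho$ of the origin
and the $\ell$-disk graph is connected.

\begin{definition}[dFTP]
An algorithm solves the dFTP if, whenever the source is given an admissible
triple and $\P$ is an instance for that triple, all robots are woken up and
eventually stop.
\end{definition}

\subsection{Contributions}

We reprove the main theorem of~\cite{GHLM25} (Theorem~\ref{th:upper}) with a
simpler algorithm, \Apost. We keep several ideas from that paper: the quadtree,
the remark that the robots of a square are connected to its boundary,
recruitment by depth-first search with its harmonic sum, and the regrouping of
robots by home. The simplification comes from three changes, whose effect is
shown in Table~\ref{tab:comparison}.

\begin{enumerate}
\item We add imaginary vertices, called \emph{posts}, along the boundary of
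  each square. The graph of the square becomes connected, so one ordinary
  depth-first search both inspects the boundary and recruits.
\item The search wakes up every robot of the square that it visits. If it ends
  early, nobody in the square is left asleep, so there is no final phase.
\item A square of width $w\ge\ell$ asks for about $w/\ell$ robots, instead of
  about $\ell$. A team of this size performs $w/\ell$ search steps in time
  $O(w+\ell^2)$, and the theorem follows by summing over $w$.
\end{enumerate}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|p{5.4cm}|p{3.9cm}}
 & Proof of \cite{GHLM25} & This paper\\\hline\hline
Recruits & a well-spaced sample of the robots & any robots\\\hline
Boundary & explore a separator, sort the seeds found, search from each in turn
  & one search\\\hline
Last step & compute and propagate a centralized wake-up tree~\cite{BCGH24}
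  & none\\\hline
Analysis & packing bound, number of rounds, cases on $\rho$ versus
  $\ell^{3/2}$ and $\ell^2$ & a harmonic sum and a sum over widths\\\hline
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{th:upper}.}
\label{tab:comparison}
\end{table}

\paragraph{Roadmap.}
Section~\ref{sec:blocks} states three building blocks, and
Section~\ref{sec:algo} gives the algorithm and the theorems. After a brief
discussion, Sections~\ref{sec:details} and~\ref{sec:proofs} prove the upper
bound. Section~\ref{sec:lower}, which is independent of them, proves the lower
bound. No external result is used.

\section{Building Blocks}\label{sec:blocks}

A \emph{team} is a set of awake robots that stand at one point and pool their
knowledge.

\subsection{Exploration}

\begin{lemma}[\Explore]\label{lem:explore}
For every $\lambda>0$, a team of $k$ robots at a point $v$ can observe all of
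$v+[-\lambda,\lambda]^2$ and regroup at $v$ in time $7\lambda+4\lambda^2/k$.
\end{lemma}

We write $\Explore(v,\lambda)$ for this procedure. It wakes up nobody.

\subsection{Squares and posts}

Let $W$ be the number of the form $2^j\ell$ with $2\rho<W\le4\rho$. The
\emph{root} $S_0=[-W/2,W/2)^2$ contains every home. Cut it into four half-open
quadrants, cut these again, and so on. From now on a \emph{square} is a node of
this infinite quadtree. The \emph{robots of} a square are those whose home lies
in it, wherever they currently stand. For a square $S$ of width $w$, put
\[
  \lambda_S=\min\{w,\ell\}
  \qquad\text{and}\qquad
  k_S=w/\lambda_S\in\{1,2,4,\dots\}.
\]

The root has no posts. The \emph{posts} of any other square $S$ are the $4k_S$
points spaced $\lambda_S$ apart along its boundary, corners included. Let $G_S$
be the graph whose vertices are the posts of $S$ and the homes in $S$, where
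$u$ and $v$ are adjacent when $\|u-v\|_\infty\le\lambda_S$.

\begin{lemma}[Connectivity]\label{lem:connected}
For every square $S$, the graph $G_S$ is connected.
\end{lemma}

\subsection{Recruitment}

The \emph{entry} of the root is the origin. The entry of any other square is
the center of its parent, which is one of its own corners. In both cases it is
a vertex of~$G_S$.

In $\Recruit(S)$, a team performs a depth-first search of $G_S$ from the entry,
moving along straight edges. On its first visit to a vertex $v$, it does two
things. If a robot of $S$ sleeps at $v$, that robot is woken up and joins the
team. Then the team runs $\Explore(v,\lambda_S)$. Once $6k_S$ vertices have
been visited, or the search has ended, the team backtracks to the entry.

Call $S$ \emph{ready} if at least $2k_S$ of its robots are awake, or if all of
them are.

\begin{lemma}[\Recruit]\label{lem:recruit}
Let $S$ be a square of width $w$. Suppose that a team at its entry contains all
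the awake robots of $S$, and that nobody outside the team wakes up robots of
$S$. Then the team can carry out $\Recruit(S)$, after which $S$ is ready. This
takes time
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item $O(w+\lambda_S^2)$ if the team starts with at least $k_S$ robots;
\item $O(W+\ell^2\log(W/\ell))$ if $S=S_0$ and the source starts alone.
\end{enumerate}
\end{lemma}

\section{Without energy constraint}\label{sec:algo}

Figure~\ref{fig:algo} gives the whole algorithm. A team makes the four
quadrants of its square ready, and then each robot goes to the quadrant
containing its home.

\begin{figure}[htbp]
\begin{tcolorbox}[sharp corners,colback=white,title=\Apost]
The source runs $\Recruit(S_0)$, and the resulting team runs $\Wake(S_0)$.

\medskip
$\Wake(S)$, for a team at the center of $S$:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item \textsf{Termination.} If the team has fewer than $2k_S$ robots, they all
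  stop.
\item \textsf{Recruitment.} For each quadrant $Q$ of $S$ in turn, the whole
  team runs $\Recruit(Q)$.
\item \textsf{Partition.} For each quadrant $Q$ in parallel, the members whose
  home is in $Q$, if any, move to the center of $Q$ and run $\Wake(Q)$.
\end{enumerate}
\end{tcolorbox}
\caption{The algorithm.}\label{fig:algo}
\end{figure}

\begin{theorem}[cf.\ {\cite[Theorem~1]{GHLM25}}]\label{th:upper}
Algorithm \Apost{} solves the dFTP. On every instance for an admissible triple
$(\ell,\rho,n)$, its makespan is $O(\rho+\ell^2\log(1+\rho/\ell))$.
\end{theorem}

The logarithm is abbreviated to $\log(\rho/\ell)$ in~\cite{GHLM25}. We keep the
``$1+$'' visible because time $\Omega(\ell^2)$ is needed even when $\rho=\ell$,
as the matching lower bound shows.

\begin{theorem}[{\cite[Theorem~2]{GHLM25}}]\label{th:lower}
For every admissible triple $(\ell,\rho,n)$, every deterministic algorithm
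solving the dFTP has makespan $\Omega(\rho+\ell^2\log(1+\rho/\ell))$ on some
instance.
\end{theorem}

\section{Discussion}

Like the algorithm of~\cite{GHLM25}, \Apost{} never reads $n$. In squares of
width at most $\ell$, it reduces to the familiar centralized strategy of waking
up a few robots and splitting the region. This is why dense clusters need no
separate treatment. The depth of the recursion depends on the smallest distance
between two homes, but the bound on the makespan does not. Robots sharing a
home could also be allowed: wake them up together and let all but one stop.

We do not revisit the energy-constrained results of~\cite{GHLM25}.

\section{Building blocks -- details}\label{sec:details}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Give each robot one of $k$ horizontal strips of height $h=2\lambda/k$. It cuts
its strip into $\lceil h\rceil$ equal rows and zigzags along their midlines,
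taking snapshots at both ends of each midline and at intervals of at most~$1$.
Every point of the strip is within distance $1/\sqrt2$ of a snapshot. The robot
walks $2\lambda\lceil h\rceil\le4\lambda^2/k+2\lambda$ along the rows, at most
$h\le2\lambda$ between them, and at most $2\sqrt2\,\lambda<3\lambda$ from and
to $v$. It then waits at $v$ until the stated time has elapsed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
If $S$ is the root, the $\ell$-disk graph is a spanning subgraph of $G_S$. If
$S$ has width at most $\ell$, then $G_S$ is complete. Otherwise
$\lambda_S=\ell$, the posts lie on a cycle, and every vertex within distance
$\ell$ of the boundary is adjacent to a post. From any home in $S$, follow a
path of the $\ell$-disk graph toward the origin. The path cannot leave $S$ from
a point farther than $\ell$ from the boundary, and the origin is not in the
interior of $S$. So the path reaches a home within distance $\ell$ of the
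boundary without leaving $S$. Hence every vertex is connected to the cycle of
posts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recruit}]
Write $k=k_S$ and $\lambda=\lambda_S$, so that $k\lambda=w$. The search can be
carried out because the team learns all the neighbors of each vertex it visits.
Indeed, it computes the posts, it knows the homes of the awake robots of $S$
since these are its members, and \Explore{} reveals the neighbors where a robot
of $S$ still sleeps.

If fewer than $6k$ vertices are visited, then by Lemma~\ref{lem:connected} all
vertices are, and every robot of $S$ is awake. Otherwise, as there are at most
$4k$ posts, at least $2k$ visited vertices are homes in $S$, and their robots
are awake. Either way $S$ is ready.

The search tree has fewer than $6k$ edges, each of length at most
$\sqrt2\,\lambda$ and walked twice. Let $n_i$ be the size of the team during
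its $i$-th exploration, where $i\le6k$. By Lemma~\ref{lem:explore}, the total
time is
\[
  O\Bigl(k\lambda+\lambda^2\sum_i\frac1{n_i}\Bigr).
\]
In case (a) we have $n_i\ge k$, so the sum is at most $6$. In case (b) there
are no posts, so $n_i=i$ and the sum is at most $1+\ln(6k)$, with
$k=W/\ell>2$.
\end{proof}

\section{Proofs of \texorpdfstring{\Apost}{Apost}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
\emph{Validity.} We claim that
\begin{quote}
when $\Wake(S)$ starts, $S$ is ready and the team consists exactly of the awake
robots of $S$.
\end{quote}
For $S_0$ this follows from Lemma~\ref{lem:recruit}. Assume it for $S$. In
step~(ii), a team wakes up only robots of its own square, and they join it.
Teams that perform this step at the same time have disjoint squares, because a
square finishes it before its descendants start. So Lemma~\ref{lem:recruit}
applies to each quadrant of $S$ and makes it ready, and step~(iii) gives the
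claim for the quadrants.

By the claim and the definition of ready, a call that stops at step~(i) leaves
no robot of its square asleep. Likewise, a quadrant that receives nobody in
step~(iii) is ready and has no awake robot, so it contains no home. A call that
passes step~(i) has at least two homes in its square, which is impossible for
small enough squares. The recursion is therefore finite, and it ends with every
robot awake.

\medskip\noindent
\emph{Makespan.} Let $S$ have width $w$. A team that passes step~(i) has at
least $2k_S\ge k_Q$ robots for each quadrant $Q$. By
Lemma~\ref{lem:recruit}(a), $\Wake(S)$ thus takes time $O(w+\min\{w,\ell\}^2)$
before its recursive calls start. These calls run in parallel, so it suffices
to sum along one branch of the quadtree:
\[
  \sum_{w=W,\,W/2,\,W/4,\,\dots}\bigl(w+\min\{w,\ell\}^2\bigr)
  \;=\;2W+\ell^2\log_2(W/\ell)+\tfrac43\,\ell^2 .
\]
By Lemma~\ref{lem:recruit}(b), the initial $\Recruit(S_0)$ takes at most a
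constant times as long. Since $W\le4\rho$ and $2<W/\ell\le(1+\rho/\ell)^2$, the
makespan is $O(\rho+\ell^2\log(1+\rho/\ell))$.
\end{proof}

\section{Lower bound -- details}\label{sec:lower}

As in~\cite{GHLM25}, an adversary hides each robot in the last place of a
region to be inspected. Here places and times are discrete, so counting
replaces the estimates of area.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The instance $\{(i\rho/n,0):1\le i\le n\}$ forces makespan at least $\rho$. If
$\ell<24$ we are done, because $\ell^2\ln(1+\rho/\ell)\le\ell\rho$. For
$\ell\ge24$, it suffices to find a second instance with makespan
$\Omega(\ell^2\log(1+\rho/\ell))$.

\medskip\noindent
\emph{Construction.} Let $m=\lfloor\rho/\ell\rfloor\le n$,
$b=\lfloor\ell/24\rfloor$ and $q=b^2$. Cut $[0,8bm]\times[0,8b]$ into $m$
\emph{boxes} of side $8b\le\ell/3$. Cut each box into $q$ cells of side $8$,
and call their centers \emph{sites}. Any set of $n$ non-zero points of the
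boxes that meets every box is an instance: its radius is at most
$(m+1)\ell/3\le\rho$, and two consecutive boxes together have diameter at most
$\sqrt5\,\ell/3<\ell$.

Run the algorithm. A site becomes \emph{exposed} at the first integer time at
which an awake robot is within distance $3$ of it. No site is exposed at
time~$0$. When the last site of a box becomes exposed (ties are broken
arbitrarily), place a sleeping robot on that site. For the last box to be
completed, place instead all the $n-m+1$ remaining robots, at distinct points
within distance $1$ of that site.

During $[t,t+1]$, every awake robot, even a newly woken one, stays within
distance $1$ of a point occupied by an awake robot at time $t$. So it sees
nothing within distance $1$ of a site that is unexposed at time $t$. A robot
placed at time $t+1$ has thus been neither seen nor reached by then, and our
run is the true execution on the final instance. Moreover, all sites are
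eventually exposed. Otherwise we could place the missing robots in the same way
at sites that are never exposed, and they would never be woken up.

\medskip\noindent
\emph{Counting.} Let $x_t$ be the number of sites exposed by time $t$, and let
$T$ be the first time with $x_T=mq$. Some robot is still asleep at time $T$.
For $t<T$, at most $x_t/q$ robots have been placed by time $t$, so at most
$1+x_t/q$ are awake at time $t+1$. Each of them exposes at most one site at
that time, since sites are at least $8$ apart. Hence
\[
  q+x_{t+1}\le(q+x_t)(1+1/q).
\]
With $x_0=0$, this gives $m+1\le e^{T/q}$. Finally $q\ge(\ell/48)^2$ and
$(m+1)^2\ge m+2>1+\rho/\ell$, so
$T\ge q\ln(m+1)=\Omega(\ell^2\log(1+\rho/\ell))$.
\end{proof}

\end{document}
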